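# On the Nested Satisfaction Thresholds of *k*-CNF Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tantau proved that deciding whether a $k$CNF formula has satisfaction probability greater than a fixed $p$ is in $\mathrm{AC}^0$, NL-complete, or NP-complete. He left open whether the case can be computed from $k$ and $p$. We extend the trichotomy from one threshold to every sequence of nested thresholds, strict or not, each applied to its own block of variables. For every $k$ and every such sequence, the problem is in $\mathrm{AC}^0$, NL-complete, or NP-hard. For rational thresholds, each hard problem is complete for an explicit class of the counting hierarchy, and both the case and the class are computable. This answers Tantau's question, although we also refute the conjecture he proposed as a route to it. The proof rests on a dichotomy of expressive power: under a fixed sequence of thresholds, $k$CNF formulas define either all Boolean functions or only functions with CNFs of bounded width.

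## 1 Introduction

Take the formula $(a\lor b\lor y_1)\land(y_2)$ and set its variables at random in two rounds, first $a,b$ and then $y_1,y_2$. With probability $3/4$, the first round leaves a formula that the second round satisfies with probability at least $1/2$. Such statements *nest* one probability threshold inside another. They include the ordinary quantifiers, since "probability $>0$" means $\exists$ and "probability $\ge1$" means $\forall$. For unrestricted formulas they give complete problems for the counting hierarchy [10, 12].

For $k$CNF formulas, a single threshold is well understood. Akmal and Williams [1] showed that $\Pr[\phi]\ge p$ can be decided in linear time for fixed $k$ and rational $p$, whereas $\Pr[\phi]>1/2$ is NP-complete for $k\ge4$. Tantau's Spectral Trichotomy Theorem [9] states that for all $k$ and $p$, the question $\Pr[\phi]>p$ is in $\mathrm{AC}^0$, NL-complete, or NP-complete.

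For several thresholds only special cases were known, and the answer cannot be read off from the individual thresholds. For 4CNF formulas, the threshold $>3/4$ is NL-complete and the threshold $\ge1/2$ is in $\mathrm{AC}^0$. We will see that nesting the second inside the first gives an NP-complete problem. In this paper we classify all nestings.

**Notations and Terminology.** A CNF formula is a set of clauses, and a clause is a set of literals without a complementary pair. In a $k$CNF all clauses have at most $k$ literals. We write $\phi|_\beta$ for the restriction of $\phi$ by a partial assignment $\beta$.

A *predicate* is a Boolean function of finitely many variables, and we identify formulas with their predicates. We write $f\le g$ if $f$ implies $g$, and $[\,\cdot\,]$ for the truth value of a statement. Probabilities are uniform, and $\Pr_X[f]$ is a function of the variables outside $X$.

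A predicate has *width* at most $w$ if it is equivalent to a $w$CNF. Equivalently, each non-model has a *certificate* of at most $w$ variables: every assignment that agrees with it on these variables is a non-model. Fixing variables does not increase width. The width of a disjunction is at most the sum of the widths.

A *quantifier* $Q$ is either "$\ge p$" with $0<p\le1$, or "$>p$" with $0\le p<1$. The second kind is *strict*. The predicate $QXf$ says that $\Pr_X[f]$ meets the threshold. Quantifiers are monotone, are unaffected by dummy variables, and act as the identity when $X$ is empty.

A *prefix* is a sequence $\mathbf Q=(Q_1,\dots,Q_j)$ of quantifiers, with real thresholds $p_1,\dots,p_j$. Formulas come with a partition of their variables into blocks $X_1,\dots,X_j$ and a set $Z$ of *free* variables. Thus
$$\mathbf Q\phi:=Q_1X_1\cdots Q_jX_j\,\phi$$
is a predicate on $Z$. The formula is *closed* if $Z=\emptyset$. We study
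$$k\text{SAT-PR}_{\mathbf Q}:=\{\phi\mid \phi\text{ is a closed $k$CNF and }\mathbf Q\phi\text{ is true}\}.$$

Completeness refers to uniform $\mathrm{AC}^0$ many-one reductions [6]. We use the operators $\exists,\forall,\mathsf C$ on complexity classes [10, 12]. A language $L$ is in $\mathsf C\mathcal K$ if there are $L'\in\mathcal K$, a polynomial $q$ and a polynomial-time function $\tau$ such that $u\in L$ iff at least $\tau(u)$ strings $v$ of length $q(|u|)$ have $(u,v)\in L'$. For $\exists\mathcal K$ and $\forall\mathcal K$ one asks for some $v$ and for all $v$, respectively. The classes obtained from NP in this way are closed under polynomial-time many-one reductions.

From [9] we need the following fact. It combines the Spectral Well-Ordering Theorem, its quantitative version, and the Kernel Theorem.

**Fact 1.1 (Tantau).** *For all $w\ge1$ and $p\in[0,1]$ there are $\gamma=\gamma(w,p)>0$ and $S=S(w,p)$ such that every predicate $f$ of width at most $w$ has these properties:*

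1. *$\Pr[f]\notin(p-\gamma,p)$.*
2. *If $\Pr[f]\ge p$, then some $a\le f$ depending on at most $S$ variables has $\Pr[a]\ge p$.*
3. *If $\Pr[f]<p$, then some $a\ge f$ depending on at most $S$ variables has $\Pr[a]<p$.*

*For rational $p$, such $\gamma$ and $S$ can be computed from $w$ and $p$.*

### 1.1 Contributions of This Paper

Our *first contribution* is algorithmic. Formulas that are 2CNFs apart from a few variables stay easy under every prefix.

**Theorem 1.2 (Threshold Backdoor Theorem).** *Fix a prefix $\mathbf Q$ and a number $b$. Consider CNF formulas $\phi$, given with a set $W$ of at most $b$ variables such that each clause has at most $t$ literals outside $W$.*

1. *For $t=1$, closed formulas can be evaluated in $\mathrm{AC}^0$.*
2. *For $t=2$, closed formulas can be evaluated in NL. With free variables, the width of $\mathbf Q\phi$ is at most a constant $w_0(\mathbf Q,b)$, which is computable for rational thresholds.*

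Our *second contribution* is order-theoretic. It identifies the prefixes under which Tantau's well-ordering theorem survives. From now on, $k\ge1$ is fixed.

**Definition 1.3.** Position $i$ of $\mathbf Q$ is *$t$-critical* if $Q_i$ is strict and there are a $k$CNF $\omega$ and a clause $c$ with $|c|\le k-t$, both over the blocks $X_i,\dots,X_j$, such that
$$\Pr\nolimits_{X_i}[\mathbf Q'(\omega\land c)]=p_i<\Pr\nolimits_{X_i}[\mathbf Q'\omega],\qquad\text{where }\mathbf Q'=(Q_{i+1},\dots,Q_j).\tag{1}$$
A prefix is *$t$-tame* if none of its positions is $(t+1)$-critical.

Suffixes of $t$-tame prefixes are $t$-tame, and 1-tame prefixes are 2-tame.

**Theorem 1.4 (Locality Dichotomy).** *If $\mathbf Q$ is 2-tame, then the predicates $\mathbf Q\phi$ of $k$CNFs $\phi$ have bounded width, and their satisfaction probabilities are well-ordered by $>$. Otherwise every predicate has the form $\mathbf Q\phi$, and every dyadic rational in $[0,1]$ occurs as a probability.*

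Our *third contribution*, and main result, is the classification. Let $O_l$ be the operator $\exists$ if $p_l=0$, the operator $\forall$ if $p_l=1$, and $\mathsf C$ otherwise.

**Theorem 1.5 (Nested Trichotomy Theorem).** *For each $k$ and each prefix $\mathbf Q$:*

1. *If some position is 3-critical, then $k\text{SAT-PR}_{\mathbf Q}$ is NP-hard. If $i$ is the last such position and $p_1,\dots,p_{i-1}$ are rational, then the problem is complete for $O_1\cdots O_{i-1}\mathrm{NP}$.*
2. *If some position is 2-critical and none is 3-critical, then the problem is NL-complete.*
3. *If no position is 2-critical, then the problem is in $\mathrm{AC}^0$.*

**Theorem 1.6 (Decidability Theorem).** *Given $k$ and a prefix with rational thresholds, one can compute which item of Theorem 1.5 applies and, in item 1, the position $i$.*

For $\mathbf Q=({>}p)$, Theorem 1.5 is exactly Tantau's trichotomy. His criterion, "room for $t$SAT at $p$", asks for an irredundant $k$CNF of probability $p$ with a clause $c$ of size at most $k-t$. Removing $c$ from it gives an $\omega$ as in (1). Conversely, given (1), deleting redundant clauses from $\omega\land c$ one at a time never deletes $c$. Theorem 1.6 therefore answers his question of how to decide the case.

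For prefixes built from $\exists$, $\forall$, ${\ge}\frac12$ and ${>}\frac12$, the classification is as follows (see Section 5).

| | no strict quantifier | ${>}\frac12$ occurs, $\exists$ does not | $\exists$ occurs |
|---|---|---|---|
| $k=2$ | $\mathrm{AC}^0$ | $\mathrm{AC}^0$ | NL-complete |
| $k=3$ | $\mathrm{AC}^0$ | NL-complete | item 1, at the last $\exists$ |
| $k\ge4$ | $\mathrm{AC}^0$ | item 1, at the last strict quantifier | item 1, at the last strict quantifier |

**Overview of the Algorithmic Results.** Thresholds lead out of the class of 2CNFs. For example, applying ${\ge}\frac14$ to the $x_i$ in $\bigwedge_i(z_i\to x_i)$ gives "at most two $z_i$ are true". The class of all bounded-width predicates is too large for an induction, since $\exists$ turns 3CNFs into arbitrary predicates. We introduce a class in between that is closed under all quantifiers.

**Overview of the Order-Theoretic Results.** Under a tame prefix, adding the small core of a large sunflower does not change the truth value. This reduces $k$CNFs to the formulas of Theorem 1.2 and so bounds the width. The width bound provides a probability gap, which lets us repeat the argument one quantifier further out.

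**Overview of the Structural Complexity Results.** Read the prefix from the inside out. The problem stays in NL until we reach a 3-critical position. There it is still in NP, but it can express all NP predicates. The remaining quantifiers then act with their full power.

### 1.2 Related Work

The closest work is that of Akmal and Williams [1] and Tantau [9]. Akmal and Williams showed that the prefix $(\exists,{\ge}\frac12)$ gives a problem in P for $k=2$ and an NP-complete one for $k\ge3$. They conjectured that $({\ge}\frac12,{\ge}\frac12)$ is always in P. Tantau proved this by placing all prefixes *without strict quantifiers* in $\mathrm{AC}^0$. He noted that his method does not seem to cover even $(\exists,{\ge}\frac12)$ for $k=2$. The conference version of [9] announces that the single-threshold trichotomy is decidable, but the revised full version, whose criterion we use, lists this as open.

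We take three ideas from [1, 9]:

- replacing sunflowers by their cores;
- attaching a formula to a short clause to prove hardness;
- certifying a strict inequality by a small kernel and one further model.

Branching on maximal families of disjoint clauses appears in Trevisan [11]. For positive formulas, the well-ordering was proved earlier by Balister, Bollobás and Gunderson [3].

Prefixes consisting only of $\exists$ and $\forall$ are classical [2, 7, 13]. For such prefixes, Eriksson et al. [5] recently showed that evaluation is fixed-parameter tractable in the number of alternations and the size of a backdoor into 2CNF. Like them, we start from a disjunction of 2CNFs. Theorem 1.2 allows arbitrary thresholds and gives membership in NL, but makes no fixed-parameter claim.

### 1.3 Structure of This Paper

Section 2 proves Theorem 1.2, Section 3 proves Theorem 1.4, and Section 4 proves Theorems 1.5 and 1.6. Section 5 works out examples and refutes Tantau's conjecture on irredundant formulas.

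## 2 Algorithmic Results

A formula as in Theorem 1.2 is a disjunction of at most $2^b$ formulas in $t$CNF:
$$\phi\equiv\bigvee_{\beta\colon W\to\{0,1\}}(\beta\land\phi|_\beta).\tag{2}$$
Here, as later, we read an assignment as a conjunction of literals. We will eliminate the quantifiers from (2) one at a time.

### 2.1 Comparing a Disjunction with a Threshold

**Lemma 2.1 (Comparison Lemma).** *Fix $n$, $p$ and $t\in\{1,2\}$. Given a disjunction $a$ of $n$ formulas in $t$CNF, one can determine whether $\Pr[a]$ is below, equal to, or above $p$. In the case of equality, one also obtains a truth table for $a$ on a bounded number of variables. This is possible in $\mathrm{AC}^0$ for $t=1$, and in logarithmic space with an NL oracle for $t=2$.*

*Proof.* Multiply out to obtain an equivalent $tn$CNF $\chi$ of polynomial size. For a set $V$ of at most $S(tn,p)$ variables, let $a_V$ be true at $\beta\colon V\to\{0,1\}$ iff $\chi|_\beta=\emptyset$. This is the largest predicate on $V$ that implies $a$. By Fact 1.1, $\Pr[a]\ge p$ iff $\Pr[a_V]\ge p$ for some $V$.

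We try all $V$ in parallel, hard-wiring the finitely many comparisons with $p$, and take the first that succeeds. If none succeeds, or if $\Pr[a_V]>p$, we are done. Otherwise $\Pr[a]>p$ iff some disjunct is satisfiable together with some non-model of $a_V$. This is a bounded number of $t$SAT tests. If all of them fail, then $a=a_V$. ∎

*Proof of Theorem 1.2, item 1.* Let $f=\bigvee_{r=1}^n(a_r\land g_r)$, where the $a_r$ are 1CNFs over $X$ and the $g_r$ are 1CNFs over the other variables. By monotonicity, $QXf$ is the disjunction of the 1CNFs $\bigwedge_{r\in I}g_r$, taken over those $I$ for which $\Pr[\bigvee_{r\in I}a_r]$ meets the threshold. Lemma 2.1 finds these at most $2^n$ disjuncts in $\mathrm{AC}^0$. Starting from (2), we repeat this $j$ times. ∎

### 2.2 Cells and Their Properties

We recall a standard property of 2CNFs.

**Lemma 2.2.** *Let $g$ be a satisfiable 2CNF and $L$ a set of literals. If $g\land\ell\land\ell'$ is satisfiable for all $\ell,\ell'\in L$, then so is $g\land\bigwedge L$.*

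*Proof.* We use induction on $|L|$, the case $|L|\le2$ being trivial. Take three models of $g$, each satisfying all of $L$ except possibly one literal, with three different exceptions. Their coordinatewise majority satisfies $g$ and all of $L$. ∎

In particular, $\exists Xg$ is equivalent to the 2CNF of all clauses of size at most two that avoid $X$ and are implied by $g$. An NL oracle finds these clauses.

A *flag* is a set of literals. An assignment *raises* a flag if it makes at least one of its literals true.

**Definition 2.3.** Let $s\ge1$. A *$(d,s)$-description* of a predicate is a list of at most $s$ many $(d,s)$-cells whose disjunction is the predicate. There are no $(0,s)$-cells. For $d\ge1$, a *$(d,s)$-cell* is a predicate $e$ together with

- a 2CNF $g$, its *hull*,
- a list of flags, counted with multiplicity, and
- for each flag $\lambda$, a $(d-1,s)$-description of a predicate $e_\lambda$, a *child*,

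such that:

- **(C1)** $g\land[\text{no flag is raised}]\le e\le g$.
- **(C2)** $e\land[\lambda\text{ is raised}]\le e_\lambda\le e$ for every flag $\lambda$.
- **(C3)** No model of $e$ raises more than $s$ flags.

We store only the tree of hulls and flags. It determines $e$, since
$$e=\bigl(g\land[\text{no flag is raised}]\bigr)\lor\bigvee\nolimits_\lambda e_\lambda .$$
For fixed $d$, this identity evaluates a description in logarithmic space. Every 2CNF is a cell without flags, and the parameters $d$ and $s$ may always be increased. The number of flags need not be bounded.

**Lemma 2.4.** *A predicate with a $(d,s)$-description has width at most $(2s)^d$.*

*Proof.* We use induction on $d$. For $d=0$ the predicate is false. By (C1), a non-model of a cell $e$ violates a clause of the hull or raises a flag $\lambda$. In the first case it has a certificate of size at most two. In the second case it is a non-model of $e_\lambda$. By (C2), a certificate for this, together with one variable that raises $\lambda$, is a certificate for $e$. So each of the at most $s$ cells has width at most $2(2s)^{d-1}$. ∎

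A *construction* is a procedure that, for fixed parameters of its inputs, runs in logarithmic space with an NL oracle and returns a description with bounded parameters. Constructions can be composed a bounded number of times and applied to polynomially many arguments. Decisions made in this way are in NL, because NL is closed under complement [6, 8]. In all constructions below, the output parameters are computable from the input parameters and the threshold, provided the threshold is rational.

**Lemma 2.5 (Closure Lemma).** *Given descriptions of $f$ and $f'$, there are constructions for:*

1. *$f\land\theta$ for a given 2CNF $\theta$, cell by cell and without changing parameters or flags;*
2. *$f\lor f'$ and $f\land f'$;*
3. *"at most $M$ flags of $\Lambda$ are raised", for fixed $M$ and a given list $\Lambda$;*
4. *$\exists Xf$.*

*Proof.* 1. Add $\theta$ to every hull in the tree.

2. For the disjunction, concatenate the lists. For the conjunction, it suffices by distributivity to treat two cells $e$ and $e'$. Use the hull $g\land g'$ and the flags of both cells, with children $e_\lambda\land e'$ and $e\land e'_\lambda$. These children are available by induction on the sum of the depths. A model raises at most $s+s'$ flags.

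3. For $M=0$ the predicate is a 1CNF. Otherwise use the hull *true* and the flags $\Lambda$. The child at $\lambda$ says that at most $M-1$ of the other flags are raised.

4. It suffices to treat one cell $e$, by induction on its depth. Let $Z$ be the set of variables outside $X$. If the hull $g$ is unsatisfiable, return *false*. Otherwise let $L$ consist of the negations of all literals that occur in flags.

Suppose $g\land\bigwedge L$ is unsatisfiable. By Lemma 2.2 we find flags $\lambda,\mu$ such that every model of $g$ raises one of them. Then $e=e_\lambda\lor e_\mu$, and the induction hypothesis applies.

Suppose $g\land\bigwedge L$ is satisfiable. We describe $\exists Xe$ as a cell with hull $\exists Xg$. For each flag $\lambda$ we use the flag
$$\lambda'=\{\ell\text{ over }Z\mid g\land\ell\le\ell'\text{ for some }\ell'\in\lambda\},$$
with child $\exists Xe_\lambda$. If $z$ raises $\lambda'$, then every model $(x,z)$ of $e$ raises $\lambda$. This gives (C2) and (C3).

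For (C1), let $z$ satisfy $\exists Xg$ and raise no $\lambda'$. Any two literals of $z$ are consistent with $g$, and so are any two literals of $L$. A mixed pair is consistent with $g$ because no $\lambda'$ is raised. By Lemma 2.2, $z$ extends to a model of $g$ that raises no flag. This is a model of $e$. ∎

### 2.3 Eliminating a Threshold

**Lemma 2.6 (Threshold Elimination Lemma).** *For every quantifier $Q$ there is a construction that turns a description of $f(X,Z)$ into a description of $QXf$.*

*Proof.* Let $p$ be the threshold. Lemma 2.5 covers $p=0$, so assume $p>0$. For predicates $e\le f$, put
$$T(e)=[\Pr\nolimits_X[e]\ge p],\qquad T'(e)=T(e)\land[\Pr\nolimits_X[f]>p].$$
Then $QXf$ is $T(f)$ or $T'(f)$. We construct $F(e)$ for every $e\le f$ given as a disjunction $e_1\lor\dots\lor e_n$ of $(d,s)$-cells. We run the argument twice, first for $F=T$ and then for $F=T'$. In both rounds $F$ is monotone, and $F(e)(z)$ depends on $e$ only through $e(\cdot,z)$.

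**The induction.** Call a cell *pure* if its flags contain only $Z$-literals. We attach a weight to each cell of the list. Any $(d',s)$-cell may be given weight $2d'+1$, and a pure one may be given weight $2d'$. The cells of a child thus get smaller weights than their parent.

We use induction on the multiset of weights, where a multiset decreases when an element is replaced by finitely many smaller ones. This order is well-founded [4]. For the empty list, $F(e)$ is false.

Put $w=n(2s)^d$ and $\gamma=\gamma(w,p)$, and choose $m\ge1$ with $(m+1)^s2^{-m}<\gamma$. Suppose $e'$ arises from $e$ by deleting a cell or by replacing it with one of its children. Then $e'\le e$, and $e'$ has width at most $w$ by Lemma 2.4. Hence Fact 1.1 gives, for every $z$,
$$\Pr\nolimits_X[e\land\neg e'](z)<\gamma\quad\Longrightarrow\quad F(e')(z)=F(e)(z).\tag{3}$$

**Case 1: some cell, say $e_1$, has odd weight.** There are three possibilities.

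(a) Some flag $\lambda$ of $e_1$ mentions at least $m$ variables of $X$. For every $z$, it is raised with probability at least $1-2^{-m}$. By (C2) and (3), we may replace $e_1$ with its child at $\lambda$.

(b) Possibility (a) fails, but the flags of $e_1$ together mention at least $m^2$ variables of $X$. We can then greedily choose $m$ flags and an $X$-literal in each, all on different variables. By (C3), a model of $e_1$ makes at most $s$ of these literals true. So $\Pr_X[e_1]\le(m+1)^s2^{-m}<\gamma$ for every $z$, and we may delete $e_1$.

(c) The flags of $e_1$ mention fewer than $m^2$ variables of $X$. Let $L$ be the set of $X$-literals in these flags, and choose a flag $\lambda(\ell)\ni\ell$ for each $\ell\in L$. By (C2),
$$e_1=\Bigl(e_1\land\bigwedge_{\ell\in L}\neg\ell\Bigr)\lor\bigvee_{\ell\in L}(e_1)_{\lambda(\ell)} .$$
The hull of the first cell falsifies all of $L$, so we may remove $L$ from its flags. This makes it pure. The remaining cells number at most $2m^2s$ and have smaller depth.

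Each possibility leads to one of finitely many smaller multisets, so the induction hypothesis applies.

**Case 2: all weights are even.** All cells are now pure. Let $g_r$ be the hull of $e_r$. If some $g_r$ is unsatisfiable or implies at least $m$ literals over $X$, we delete $e_r$ by (3). Otherwise there are fewer than $nm$ pairs $(r,\ell)$ such that $g_r$ implies the $X$-literal $\ell$. We may therefore use a second, downward induction on the number of these pairs, with the weights held fixed.

We form a list $\Lambda$ of flags over $Z$, and a predicate $e^\lambda\le e$ for each $\lambda\in\Lambda$.

- Every flag $\lambda$ of every $e_r$ belongs to $\Lambda$. We obtain $e^\lambda$ by replacing $e_r$ with its child at $\lambda$.
- For every $r$ and every $X$-literal $\ell$ not implied by $g_r$, the flag
$$\lambda_{r,\ell}=\{\ell'\text{ over }Z\mid g_r\land\ell'\le\ell\}$$
belongs to $\Lambda$. We obtain $e^{\lambda_{r,\ell}}$ by replacing $e_r$ with $e_r\land\ell$.

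The predicate $F(e^\lambda)$ can be constructed by the first induction for flags of the first kind, and by the second induction for flags of the second kind. If $z$ raises $\lambda$, then $e^\lambda(\cdot,z)=e(\cdot,z)$. Consequently,
$$F(e)\land[\lambda\text{ is raised}]\le F(e^\lambda)\le F(e).\tag{4}$$

Next define the 2CNF $G=\bigwedge_r\exists Xg_r$ over $Z$ and the predicate $a=\bigvee_r\exists Zg_r$ over $X$. Clearly $e(\cdot,z)\le a$ for all $z$. We claim:
$$\text{if $G(z)$ holds and $z$ raises no flag of $\Lambda$, then }e(\cdot,z)=a.\tag{5}$$
Let $x$ satisfy $\exists Zg_r$, and suppose $g_r(x,z)$ is false. Both $x$ and $z$ extend to models of $g_r$. So Lemma 2.2 gives a literal $\ell'$ true under $z$ and a literal $\ell$ false under $x$ with $g_r\land\ell'\le\ell$. Since $x$ extends to a model, $g_r$ does not imply $\ell$. Thus $z$ raises $\lambda_{r,\ell}$, a contradiction. Hence $g_r(x,z)$ is true. As $e_r$ is pure, $(x,z)$ raises none of its flags, and (C1) gives $e_r(x,z)$. This proves (5).

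Now compare $\Pr[a]$ with $p$ using Lemma 2.1. Two situations can be settled at once.

- If $\Pr[a]<p$, then $F(e)$ is false.
- If $\Pr[a]=p$ and $F=T'$, then $T(e)(z)$ forces $a=e(\cdot,z)\le f(\cdot,z)$. Therefore
$$T'(e)=T(e)\land\exists X(f\land\neg a).$$
The first round provides $T(e)$. Lemma 2.1 presents $\neg a$ as a bounded disjunction of 1CNFs, and Lemma 2.5 finishes the construction.

In the remaining situations, either $\Pr[a]>p$, or $\Pr[a]=p$ and $F=T$. In both, (5) gives
$$G\land[\text{no flag of $\Lambda$ is raised}]\le F(e).\tag{6}$$
Let $N$ say that at most $n(s+m)$ flags of $\Lambda$ are raised, and put $F^*=F(e)\land G\land N$. Then $F^*$ is a cell with hull $G$, flags $\Lambda$ and children $F(e^\lambda)\land G\land N$. Indeed, (C1) follows from (6), (C2) from (4), and (C3) from the definition of $N$.

Let $e^{-r}$ denote $e$ without the cell $e_r$. It remains to show that
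$$F(e)=F^*\lor\bigvee_r F(e^{-r}),$$
since we can construct the right-hand side. That side implies $F(e)$ by monotonicity.

Conversely, suppose $F(e)(z)$ holds and no $F(e^{-r})(z)$ does. By (3), $\Pr_X[e_r](z)\ge\gamma>2^{-m}$ for every $r$. In particular, each $e_r(\cdot,z)$ has a model. So $G(z)$ holds, and by (C3), $z$ raises at most $s$ flags of each $e_r$. Moreover, every raised flag $\lambda_{r,\ell}$ forces $\ell$ in all models of $e_r(\cdot,z)$, so for each $r$ fewer than $m$ of these are raised. Thus $N(z)$ holds, and so does $F^*(z)$.

Each step of the recursion refers to finitely many earlier cases, which are determined by the parameters alone. For rational $p$, the same recursion therefore computes a bound on the output parameters. ∎

*Proof of Theorem 1.2, item 2.* Equation (2) is a $(1,2^b)$-description of $\phi$. Apply Lemma 2.6 for $Q_j,\dots,Q_1$. The result describes $\mathbf Q\phi$ with parameters that depend only on $\mathbf Q$ and $b$. Lemma 2.4 bounds its width, and for closed $\phi$ we evaluate it. ∎

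## 3 Order-Theoretic Results

We first show what a critical position can express. We then show that, without 3-critical positions, every $k$CNF behaves like a formula from Theorem 1.2.

### 3.1 Critical Positions Express Satisfiability

**Lemma 3.1.** *Let position $i$ be $t$-critical, witnessed by $\omega$ and $c$. Let $\psi(Z,Y)$ be a $t$CNF on fresh variables, and add $Y$ to the block $X_i$. Then $\rho=\omega\cup\{c\cup c'\mid c'\in\psi\}$ is a $k$CNF with*
$$(Q_i,\dots,Q_j)\rho=\exists Y\psi .$$

*Proof.* Once $Y$ and $Z$ are fixed, $\rho$ is equivalent to $\omega$ if $\psi$ holds, and to $\omega\land c$ otherwise. With $\mathbf Q'$ as in (1), the probability tested by $Q_i$ is therefore
$$p_i+\Pr\nolimits_Y[\psi]\cdot\bigl(\Pr[\mathbf Q'\omega]-p_i\bigr).$$
This exceeds $p_i$ iff $\Pr_Y[\psi]>0$. ∎

### 3.2 Skeletons

An *$h$-sunflower with core $c$* consists of $h$ clauses $c\cup\pi_1,\dots,c\cup\pi_h$. The *petals* $\pi_r$ are nonempty and share no variables with $c$ or with each other. Fix $t\in\{1,2\}$ and $h\ge1$. Call a clause *small* if it has fewer than $k-t$ literals, and *large* otherwise.

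**Definition 3.2.** A *skeleton* of a $k$CNF $\phi$ is a $k$CNF $K$ over the variables of $\phi$ with two properties:

1. Every clause of $\phi$ contains a member of $K$.
2. Every small member of $K$ is a clause of $\phi$ or the core of an $h$-sunflower in $\phi$.

**Lemma 3.3.** *Every $k$CNF has a skeleton with at most $B=(2kh)^k$ clauses.*

*Proof.* Start with $K=\{\emptyset\}$, which has property 1. Suppose $c\in K$ violates property 2. Take a maximal sunflower in $\phi$ with core $c$, possibly with no petals. Its petals cover a set $V$ of fewer than $kh$ variables. Every clause of $\phi$ that contains $c$ contains it properly, and so by maximality has a literal over $V$. Replace $c$ with all clauses $c\cup\{\ell\}$, where $\ell$ is a literal over $V$. This preserves property 1. The process builds a tree of depth at most $k$ and degree at most $2kh$. ∎

Write $K_{\mathrm{sm}}$ for the set of small members of $K$. For any $k$CNF $\phi$, put
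$$\phi^K=K_{\mathrm{sm}}\cup\{c\in\phi\mid c\text{ contains a large member of }K\}.$$
Every clause of $\phi^K$ has at most $t$ literals outside the variables of $K$, so Theorem 1.2 applies to it. We always have $\phi\land K_{\mathrm{sm}}\le\phi^K$. If $K$ is a skeleton of $\phi$, the two sides are equivalent.

### 3.3 Proof of the Locality Dichotomy

**Lemma 3.4 (Nested Plucking Lemma).** *Let $t\in\{1,2\}$ and let $\mathbf Q$ be $t$-tame. There are $h$ and $w$, computable for rational thresholds, such that for every $k$CNF $\phi$:*

1. *If $\phi$ is closed and contains an $h$-sunflower with a small core $c$, then $\mathbf Q\phi=\mathbf Q(\phi\land c)$.*
2. *The predicate $\mathbf Q\phi$ has width at most $w$.*

*Proof.* We use induction on the length of $\mathbf Q$. For the empty prefix, closed formulas have no variables, so $h=1$ and $w=k$ work. Now let $\mathbf Q=(Q_1,\mathbf Q')$, and let $h'$ and $w'$ be the constants for $\mathbf Q'$.

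*Item 1.* Choose $u$ with $h'(1-2^{-k})^u<\gamma(w',p_1)$, and put $h=h'u$. Consider the predicates $f=\mathbf Q'\phi$ and $g=\mathbf Q'(\phi\land c)$ on $X_1$. Then $g\le f$, and $g$ has width at most $w'$.

Say that a petal *survives* an assignment $x$ to $X_1$ if $x$ makes none of its literals true. The petals survive independently, each with probability at least $2^{-k}$. Split them into $h'$ groups of size $u$. A union bound shows that fewer than $h'$ petals survive with probability less than $\gamma(w',p_1)$.

If at least $h'$ petals survive, then $f(x)=g(x)$. This is clear if $x$ satisfies $c$. Otherwise let $c'$ be $c$ without its $X_1$-literals. Either $c'\in\phi|_x$, or $\phi|_x$ contains an $h'$-sunflower with the small core $c'$ and the induction hypothesis applies. Hence
$$\Pr[f]-\Pr[g]<\gamma(w',p_1).$$

Suppose $\mathbf Q\phi$ is true and $\mathbf Q(\phi\land c)$ is false. Then $\Pr[f]\ge p_1$, and so $\Pr[g]\ge p_1$ by Fact 1.1. Since $Q_1$ accepts $f$ and rejects $g$, it must be strict, with $\Pr[g]=p_1<\Pr[f]$. Thus $\phi$ and $c$ make position 1 a $(t+1)$-critical position, contrary to tameness.

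*Item 2.* Let $z$ be a non-model of $\mathbf Q\phi$. Take a skeleton $K$ of $\phi|_z$ with at most $B$ clauses, for the $h$ just chosen. We assemble a certificate for $z$ from two sets of free variables.

For each $c\in K_{\mathrm{sm}}$, choose at most $h$ clauses of $\phi$ that restrict under $z$ to $c$ itself or to an $h$-sunflower with core $c$. Let $Z_0$ contain the free variables of all these clauses. Then $|Z_0|\le khB$.

As $K$ contains no free variables, $\phi^K|_z=(\phi|_z)^K\le\phi|_z$. So $z$ is a non-model of $\mathbf Q\phi^K$. By Theorem 1.2, it has a certificate $Z_1$ for this with $|Z_1|\le w_0(\mathbf Q,kB)$.

Let $z'$ agree with $z$ on $Z_0\cup Z_1$. The chosen clauses restrict in the same way under $z'$ as under $z$. So item 1 allows us to add the members of $K_{\mathrm{sm}}$ to $\phi|_{z'}$ one at a time, and
$$\mathbf Q(\phi|_{z'})=\mathbf Q(\phi|_{z'}\land K_{\mathrm{sm}})\le\mathbf Q(\phi^K|_{z'})=\text{false}.$$
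Hence $w=khB+w_0(\mathbf Q,kB)$ works. ∎

*Proof of Theorem 1.4.* If $\mathbf Q$ is 2-tame, Lemma 3.4 bounds the width. Item 1 of Fact 1.1 then rules out an infinite strictly increasing sequence of probabilities.

Otherwise some position $i$ is 3-critical. Every predicate has the form $\exists Y\psi$ for a 3CNF $\psi$. Apply Lemma 3.1 and leave the blocks before $X_i$ empty. ∎

## 4 Structural Complexity Results

Theorem 1.5 follows from three lemmas, which we state first and prove afterwards.

**Lemma 4.1.** *If $\mathbf Q$ is 1-tame, then $k\text{SAT-PR}_{\mathbf Q}\in\mathrm{AC}^0$. If $\mathbf Q$ is 2-tame, then $k\text{SAT-PR}_{\mathbf Q}\in\mathrm{NL}$.*

**Lemma 4.2.** *If $\mathbf Q'$ is 2-tame, then $k\text{SAT-PR}_{({>}p,\mathbf Q')}\in\mathrm{NP}$.*

**Lemma 4.3.** *Let $p_1,\dots,p_{i-1}$ be rational and let $L\in O_1\cdots O_{i-1}\mathrm{NP}$. Then there is a relation $R\in\mathrm{NP}$ such that*
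$$u\in L\iff Q_1v_1\cdots Q_{i-1}v_{i-1}\,R(u,v_1,\dots,v_{i-1}),$$
*where the lengths of the $v_l$ are polynomials in $|u|$.*

*Proof of Theorem 1.5.* If position $i$ is $t$-critical, then Lemma 3.1, with $Z$ and the earlier blocks empty, reduces $t$SAT to $k\text{SAT-PR}_{\mathbf Q}$. Together with Lemma 4.1, this proves items 2 and 3, as well as the NP-hardness in item 1.

Now let $i$ be the last 3-critical position, and let $p_1,\dots,p_{i-1}$ be rational. By Lemma 4.2, the problem for $(Q_i,\dots,Q_j)$ is in NP. Prepending $Q_l$ costs one application of $O_l$: pad $X_l$ to the input length $n$, and use the bound $\lceil p_l2^n\rceil$ or $\lfloor p_l2^n\rfloor+1$. This gives membership in $O_1\cdots O_{i-1}\mathrm{NP}$.

For hardness, take $L$ in this class and $R$ from Lemma 4.3. The Cook–Levin tableau maps $u$, in $\mathrm{AC}^0$, to a 3CNF $\psi_u(v_1,\dots,v_{i-1},Y)$ with $\exists Y\psi_u=R(u,v_1,\dots,v_{i-1})$. Put the bits of $v_l$ into $X_l$ and apply Lemma 3.1. The resulting formula $\rho$ has $\mathbf Q\rho$ true iff $u\in L$. ∎

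### 4.1 Tameness Implies Membership

*Proof of Lemma 4.1.* Let $\mathbf Q$ be $t$-tame, take $h$ from Lemma 3.4, and let $\phi$ be closed. Since $h$ and $B$ are constants, exhaustive search finds a skeleton $K$ of $\phi$ with at most $B$ clauses in $\mathrm{AC}^0$. By Lemma 3.4,
$$\mathbf Q\phi=\mathbf Q(\phi\land K_{\mathrm{sm}})=\mathbf Q\phi^K .$$
Theorem 1.2 evaluates the last expression, with the variables of $K$ as the set $W$. ∎

*Proof of Lemma 4.2.* By Lemma 3.4, the predicate $f=\mathbf Q'\phi$ on the first block has width at most a constant $w$. By Fact 1.1, $\Pr[f]>p$ iff there is an $a\le f$ on at most $S(w,p)$ variables such that either

- $\Pr[a]>p$, or
- $\Pr[a]=p$ and $f\land\neg a$ has a model $x$.

Guess $a$ and, if needed, $x$. Checking $f(x)$ is an instance for the prefix $\mathbf Q'$. The condition $a\le f$ says that, for each of the boundedly many models $\beta$ of $a$, the formula $\phi|_\beta$ is true under the prefix $({\ge}1,\mathbf Q')$. This prefix is also 2-tame, because its first quantifier is not strict. By Lemma 4.1, all checks take polynomial time. ∎

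### 4.2 The Outer Quantifiers

*Proof of Lemma 4.3.* This is the usual padding argument. We convert the operators from the outside in, and only $\mathsf C$ needs attention. Let $0<p_1<1$, and let $L'$, $q=q(|u|)$ and $\tau$ witness that $L\in\mathsf C\mathcal K$, where $\mathcal K=O_2\cdots O_{i-1}\mathrm{NP}$. We may assume $0\le\tau(u)\le2^q+1$.

Choose a constant $\kappa$ with $2^\kappa\min(p_1,1-p_1)\ge2$, and put $n=q+\kappa$. The least number $M$ of models that $Q_1$ accepts on $n$ variables is computable in polynomial time. It satisfies $2^q+1\le M\le2^n-2^q$.

Read $v\in\{0,1\}^n$ as an integer. Let $(u,v)\in L''$ if either $v<2^q$ and $(u,v)\in L'$, or $2^q\le v<2^q+M-\tau(u)$. This adds exactly $M-\tau(u)$ strings, so $u\in L$ iff $Q_1v\,[(u,v)\in L'']$. Since $L''\in\mathcal K$, we continue with $L''$. ∎

Rationality was used only to compute $n$ binary digits of a threshold in time polynomial in $n$. Some assumption of this kind is necessary. By Lemma 3.1, the problem can compare $p_l$ with any dyadic rational when $l<i$, so it is undecidable if such a $p_l$ is not computable.

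### 4.3 Deciding Which Case Applies

Definition 1.3 ranges over infinitely many formulas. We bound the search by *merging* variables, that is, by partitioning them into classes and substituting one variable for each class.

**Lemma 4.4 (Merging Lemma).** *Let $f_1,\dots,f_N$ be predicates of width at most $w$ on $X$. Let $U\subseteq X$ and $p\in[0,1]$. Then $X$ can be merged into at most $|U|+N\cdot S(w,p)+2^N$ variables, leaving those in $U$ unmerged, such that each $\Pr[f_r]$ stays below, equal to, or above $p$, as it was before.*

*Proof.* For each $r$, take $a_r$ from item 2 or item 3 of Fact 1.1. If $\Pr[f_r]>p=\Pr[a_r]$, let $x_r$ be a model of $f_r\land\neg a_r$. Otherwise let $x_r$ be arbitrary. Leave $U$ and the variables of all $a_r$ unmerged. Merge two of the other variables iff every $x_r$ gives them the same value.

The $a_r$ are unchanged, and all implications between $a_r$ and $f_r$ persist. This settles the cases $\Pr[f_r]<p$ and $\Pr[a_r]>p$. If $\Pr[f_r]=p$, then $f_r=a_r$, which also persists. In the remaining case, $x_r$ is constant on the classes, so it still gives a model of $f_r\land\neg a_r$. ∎

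*Proof of Theorem 1.6.* Examine the positions $i=j,j-1,\dots,1$, and stop at the first 3-critical one. When we examine $i$, all later suffixes are 2-tame, so Lemma 3.4 gives a computable width bound $w$ for all of them. It suffices to show that a witness $(\omega,c)$ for (1) can be shrunk to a computable number of variables without changing $c$. Exhaustive search then decides whether $i$ is 2-critical or 3-critical.

We shrink the blocks $X_l$ for $l=i,\dots,j$ in this order. Suppose $X_i,\dots,X_{l-1}$ already have a computable bound $n$ on their total size. Consider
$$(Q_{l+1},\dots,Q_j)\,\omega\qquad\text{and}\qquad(Q_{l+1},\dots,Q_j)(\omega\land c).$$
Fixing the earlier blocks in all possible ways gives at most $2^{n+1}$ predicates on $X_l$, each of width at most $w$. Apply Lemma 4.4 to them, with $p=p_l$ and with $U$ the set of variables of $c$ in $X_l$. Carry out the merging in $\omega$ and discard tautological clauses. The result is again a $k$CNF.

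Merging within $X_l$ commutes with the quantifiers on later blocks. For $l=i$, the lemma therefore preserves (1) directly. For $l>i$, it preserves the predicates $(Q_l,\dots,Q_j)\omega$ and $(Q_l,\dots,Q_j)(\omega\land c)$, and hence again (1). ∎

## 5 Conclusion and Outlook

The complexity of every prefix is determined by its critical positions, and these are often easy to find.

- An $\exists$ is $k$-critical: take $\omega=\emptyset$ and the empty clause.
- A quantifier ${>}p$ with $p>0$ is never $k$-critical, since $c$ cannot be empty.
- The quantifier ${>}\frac12$ is $(k-1)$-critical: take $\omega=\emptyset$ and a unit clause in its block.

This gives the table in Section 1.1. It also shows that, for arbitrary real thresholds, 2CNFs are in NL under every prefix, and 3CNFs are in NL under every prefix without $\exists$. In particular, the problem E-MAJ-2SAT of [1] is NL-complete.

For $k\ge4$, the placement of one strict inequality matters greatly. The prefix $({\ge}\frac12,{\ge}\frac12)$ gives a problem in $\mathrm{AC}^0$. The prefix $({>}\frac12,{\ge}\frac12)$ gives an NP-complete problem. The prefix $({\ge}\frac12,{>}\frac12)$ gives a problem complete for $\mathsf C\,\mathrm{NP}$, which equals $\mathrm{PP}^{\mathrm{NP}}$ [10].

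The formula that opened this paper shows how thresholds interact. For $({>}\frac34,{\ge}\frac12)$ and $k\ge3$, take $\omega=(a\lor b\lor y_1)$ and $c=(y_2)$. The two probabilities in (1) are $3/4$ and $1$, so position 1 is $(k-1)$-critical. The problem is thus NP-complete for $k\ge4$. For $k=3$ it is NL-complete, although each threshold alone gives a problem in $\mathrm{AC}^0$.

Tantau [9] observed that decidability for one threshold would follow from a conjecture: every $k$CNF has an equivalent irredundant $k$CNF whose shortest clause is at most as long as its own. Theorem 1.6 does not use this conjecture, which is in fact false.

**Proposition 5.1.** *The conjecture fails for the 3CNF*
$$(a\lor x\lor y)\land(a\lor\neg x\lor\neg y)\land(b\lor x\lor\neg y)\land(b\lor\neg x\lor y)\land(a\lor b).$$

*Proof.* The first four clauses say "if $x=y$ then $a$, else $b$", and they imply the fifth. For each of the four, take the assignment that falsifies it and sets the remaining variable to 1. Flipping any of the clause's three variables gives a model. So every implied clause falsified by this assignment mentions all three variables. Every equivalent 3CNF therefore contains the four clauses, and an irredundant one contains nothing else. ∎

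### Outlook: Other Versions

**The Less-Than Version.** The comparisons $<$ and $\le$ are negations of our quantifiers. Negations can be moved outwards, since $\Pr[\neg f]\ge p$ is the negation of $\Pr[f]>1-p$, and likewise with $\ge$ and $>$ exchanged. Every prefix of nontrivial inequalities thus defines a problem from Theorem 1.5 or its complement.

**The Equal-To Version.** We do not classify prefixes that contain "$=p$", and Theorem 1.2 does not extend to them unless $\mathrm{NL}=\mathrm{NP}$. Given a DNF over $Z$, form for its $r$th term the clause $\neg x_r\lor y_r$ and the clauses $\neg x_r\lor\ell$ for all literals $\ell$ of the term. This 2CNF has probability exactly $1/2$ over the $y_r$ iff exactly one $x_r$ is true and its term holds. So the prefix $(\forall,\exists,{=}\frac12)$ is coNP-hard already for $k=2$.

**The CSP Version.** Our proofs use that shortening a clause gives another admissible clause. This fails for general constraint languages, and we leave their classification under nested thresholds open.
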